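\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}

\title{A Short Proof That the Composition of Derivatives Has a Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove in less than a page that the composition of two derivatives
  mapping $[0,1]$ into itself has a fixed point. The only tools are Darboux's
  theorem and the extreme value theorem on a rectangle. A variant of the
  argument covers any finite number of Darboux Baire-1 functions, without
  using Maximoff's theorem.
\end{abstract}

\section*{Introduction}

K. Ciesielski asked whether the fixed point property of continuous self-maps
of $[0,1]$ is shared by compositions of two derivatives (see \cite{GN}). The
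question was settled by M. Elekes, T. Keleti and V. Prokaj \cite{EKP} and,
independently, by M. Cs\"ornyei, T. C. O'Neil and D. Preiss \cite{CNP}. The
aim of this note is to prove their result by elementary calculus.

\begin{theorem}\label{main}
For any two derivatives $f,g:[0,1]\to[0,1]$ there is an $x\in[0,1]$ with
$f(g(x))=x$.
\end{theorem}

From \cite{EKP} we borrow the idea of looking for a critical point of
$G(x)+F(y)-xy$, where $F'=f$ and $G'=g$. That paper looks for a saddle point,
which requires a global and a local analysis of a level set in the plane. We
observe that if $f\circ g$ had no fixed point, then this function would have
an interior \emph{minimum or maximum} on a suitable rectangle. Thus neither
plane topology nor Baire category is needed.

P. Szuca \cite{Sz2}, continuing his work \cite{Sz1}, extended
Theorem~\ref{main} to finitely many functions with connected $G_\delta$
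graphs. His result includes the following.

\begin{theorem}\label{many}
If $f_1,\dots,f_n:[0,1]\to[0,1]$ are Darboux Baire-1 functions, then
$f_1\circ\dots\circ f_n$ has a fixed point.
\end{theorem}

The case $n=2$ is the theorem of \cite{CNP}; in \cite{EKP} it is deduced from
Theorem~\ref{main} by means of Maximoff's theorem. As a supplement we give a
direct proof of Theorem~\ref{many} in Section~\ref{proof:many}. The proof of
Theorem~\ref{main} does not use that section.

\section*{Preliminaries}

Derivatives at the endpoints of an interval are one-sided. A function $h$ is
\emph{Darboux} if every number strictly between $h(a)$ and $h(b)$ is a value
of $h$ at some point strictly between $a$ and $b$. Compositions of Darboux
functions are clearly Darboux, and Darboux's theorem says that every
derivative is Darboux. We write $\partial_1H$ and $\partial_2H$ for the
partial derivatives of $H(x,y)$.

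\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

Let $h:[0,1]\to[0,1]$. We say that $h$ \emph{stretches} the interval
$[a,b]\subset[0,1]$ if
\[
h(a)<a<b<h(b).
\]

\begin{proposition}\label{stretch}
If a Darboux function $h:[0,1]\to[0,1]$ has no fixed point, then it stretches
some interval.
\end{proposition}

\begin{proposition}\label{extremum}
If $f,g:[0,1]\to[0,1]$ are derivatives and $f\circ g$ stretches $[a,b]$, then
$f\circ g$ has a fixed point in $(a,b)$.
\end{proposition}

Since $f\circ g$ is Darboux, these two statements give Theorem~\ref{main}.

\begin{rem}
Szuca \cite{Sz2} also derives the fixed point theorem from a statement about
intervals that cover each other, and Proposition~\ref{extremum} is a special
case of his theorem on loops of intervals. The simplification lies in its
proof, which exploits the fact that a stretched interval covers itself
\emph{with its orientation preserved}.
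\end{rem}

\section{Proof of Proposition~\ref{stretch}}\label{proof:stretch}

As $h(0)>0$, we can define $c=\sup\{x: h(x)>x\}$. Then $h(x)<x$ for all
$x>c$. Suppose that $h$ stretches no interval. Then also $h(x)>x$ for all
$x<c$, because to the right of any such $x$ there is a point $b$ with
$h(b)>b$. Choose $t$ strictly between $c$ and $h(c)$.

If $c<t<h(c)$, then $h(t)<t<h(c)$, so $h(x)=t>x$ for some $x\in(c,t)$.

If $h(c)<t<c$, then $h(c)<t<h(t)$, so $h(x)=t<x$ for some $x\in(t,c)$.

In both cases we have a contradiction. \qed

\section{Proof of Proposition~\ref{extremum}}\label{proof:extremum}

Put $h=f\circ g$. Let $F'=f$ and $G'=g$, and consider the continuous function
\[
H(x,y)=G(x)+F(y)-xy
\]
on $[0,1]^2$. We have $\partial_1H(x,y)=g(x)-y$ and $\partial_2H(x,y)=f(y)-x$.
Since $h$ stretches $[a,b]$, for every $x\in[a,b]$
\begin{equation}\label{signs}
\partial_2H(x,g(a))=h(a)-x<0<h(b)-x=\partial_2H(x,g(b)).
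\end{equation}
In particular $g(a)\neq g(b)$.

If $g(a)<g(b)$, let $(x_0,y_0)$ be a point where $H$ attains its minimum on
$[a,b]\times[g(a),g(b)]$. By (\ref{signs}) it lies on neither horizontal
edge, so $g(a)<y_0<g(b)$. This says that
$\partial_1H(a,y_0)<0<\partial_1H(b,y_0)$, so the point lies on neither
vertical edge.

If $g(a)>g(b)$, let $(x_0,y_0)$ be a point where $H$ attains its maximum on
$[a,b]\times[g(b),g(a)]$. Now (\ref{signs}) gives $g(b)<y_0<g(a)$. This says
that $\partial_1H(a,y_0)>0>\partial_1H(b,y_0)$, so again $a<x_0<b$.

In both cases the extremum is attained in the interior of the rectangle, so
both partial derivatives vanish at $(x_0,y_0)$. That is, $g(x_0)=y_0$ and
$f(y_0)=x_0$, whence $f(g(x_0))=x_0$. This proves
Proposition~\ref{extremum}, and with it Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{many}}\label{proof:many}

We keep Proposition~\ref{stretch} and replace the extremum argument by a
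property that is preserved under composition. For $a\neq b$ let
$\langle a,b\rangle$ be the open interval with endpoints $a$ and $b$, ordered
from $a$ towards $b$. Call $f:[0,1]\to[0,1]$ \emph{monotonically Darboux} if,
whenever $f(a)\neq f(b)$, there is an order preserving map
\[
s:\langle f(a),f(b)\rangle\to\langle a,b\rangle
\quad\text{with}\quad f(s(y))=y\ \text{ for all } y .
\]

\begin{lemma}\label{fixed}
A composition of finitely many monotonically Darboux functions has a fixed
point.
\end{lemma}

\begin{proof}
Composing the maps $s$ in reverse order, we see that the composition $h$ is
monotonically Darboux, and in particular Darboux. By
Proposition~\ref{stretch} we may assume that $h$ stretches an interval
$[a,b]$. The corresponding map $s:(h(a),h(b))\to(a,b)$ is increasing and maps
$[a,b]$ into itself. By the Knaster--Tarski theorem \cite{Ta} every such map
has a fixed point, namely $z=\sup\{x\in[a,b]: x\le s(x)\}$. Then
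$h(z)=h(s(z))=z$.
\end{proof}

It remains to show that a Darboux Baire-1 function $f:[0,1]\to[0,1]$ is
monotonically Darboux. We use Baire's theorem that the restriction of a
Baire-1 function to a nonempty closed set has a point of continuity (see
\cite{Br}). Open sets are understood relative to $[0,1]$ or $[0,1]^2$. Let
$R(p,q)$ be the closed, possibly degenerate, axis-parallel rectangle with
opposite vertices $(p,f(p))$ and $(q,f(q))$. The next lemma is a variant of
J. B. Brown's theorem \cite{Bn} that $f$ is almost continuous; compare also
\cite{ACP}.

\begin{lemma}\label{partition}
If an open set $U$ contains the graph of $f$, then every closed subinterval
of $[0,1]$ can be divided into finitely many intervals $[p,q]$ with
$R(p,q)\subset U$.
\end{lemma}

\begin{proof}
Call a closed interval \emph{good} if it can be so divided; one-point
intervals are good. Let $V$ be the open set of points having a neighborhood
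all of whose closed subintervals are good. By compactness every closed
interval contained in $V$ is good, so it is enough to show that
$P=[0,1]\setminus V$ is empty.

Note that $[p,q]$ is good as soon as $(p,q)\subset V$. Indeed, if $p<q$, then
by the Darboux property the graph of $f$ over $(p,q)$ accumulates at both
$(p,f(p))$ and $(q,f(q))$. Hence there are $p<p'<q'<q$ such that $R(p,p')$
and $R(q',q)$ lie in $U$, and $[p',q']\subset V$ is good.

Suppose that $P\neq\emptyset$, and let $z$ be a point of continuity of
$f|_P$. There are open intervals $I\ni z$ and $J$ with $I\times J\subset U$
and $f(I\cap P)\subset J$. Let $[p,q]\subset I$. If $[p,q]$ misses $P$, it is
good. Otherwise let $u$ and $v$ be the least and the greatest point of
$P\cap[p,q]$. Then $[p,u]$ and $[v,q]$ are good by the previous paragraph,
and $R(u,v)\subset I\times J\subset U$, so $[p,q]$ is good again. Thus
$z\in V$, a contradiction.
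\end{proof}

\begin{lemma}\label{selection}
Every Darboux Baire-1 function $f:[0,1]\to[0,1]$ is monotonically Darboux.
\end{lemma}

\begin{proof}
Let $f(a)\neq f(b)$. Exchanging $a$ and $b$ and replacing $f$ by $1-f$ if
necessary, we may assume that $a<b$ and $f(a)<f(b)$. Write $f$ as a pointwise
limit of continuous functions $\varphi_k$. Then its graph is the intersection
of the open sets
\[
U_m=\bigcup_{k\ge m}\{(x,y)\in[0,1]^2: |\varphi_k(x)-y|<1/m\}
\qquad(m=1,2,\dots).
\]
By Lemma~\ref{partition} there are finite partitions
$\mathcal P_1,\mathcal P_2,\dots$ of $[a,b]$, each refining the previous one,
such that $R(p,q)\subset U_m$ for every interval $[p,q]$ of $\mathcal P_m$.

Given $y\in(f(a),f(b))$, put $[a_0,b_0]=[a,b]$, and let $[a_m,b_m]$ be the
leftmost interval of $\mathcal P_m$ that lies in $[a_{m-1},b_{m-1}]$ and
satisfies $f(b_m)\ge y$. By induction this interval exists and
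$f(a_m)<y\le f(b_m)$. Define $s(y)=\lim a_m$. Then
$(s(y),y)\in R(a_m,b_m)\subset U_m$ for every $m\ge1$, so $f(s(y))=y$, and in
particular $a<s(y)<b$.

Finally, let $y<y'$. As $s(y)\neq s(y')$, the two sequences of intervals
differ. At the first step where they do, the interval chosen for $y$ is to
the left of the one chosen for $y'$. Hence $s(y)<s(y')$.
\end{proof}

Theorem~\ref{many} follows from Lemmas~\ref{fixed} and~\ref{selection}.

\begin{rem}
For a derivative $f=F'$ the last two lemmas can be bypassed. If $a<b$ and
$f(a)<y<f(b)$, let $s(y)$ be any point where $F(x)-xy$ attains its minimum on
$[a,b]$. As in the usual proof of Darboux's theorem, $a<s(y)<b$ and
$f(s(y))=y$. Comparing the values at $s(y)$ and $s(y')$ in each of the two
minimum problems and adding, we get $(y'-y)(s(y')-s(y))\ge0$, so $s$ is
increasing. The case $f(a)>f(b)$ follows by passing to $1-f$. Thus
Lemma~\ref{fixed} applies directly to any finite number of derivatives.
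\end{rem}

\end{document}
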